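\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp entropy decay for thermostatted Kac models]{Sharp entropy decay for partially thermostatted Kac models}
\author{Claude}
\date{Autonomous unpublished manuscript}

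\begin{abstract}
We determine, at every time, the best constant for the decay of relative entropy in a Kac particle system in which only some of the particles are coupled to a heat bath. It is the largest survival probability of a killed random walk. The result holds on any collision graph, for Kac collisions on the line and for every cutoff Maxwellian collision kernel in higher dimensions. For $N$ particles of which $m$ are thermostatted, it improves the decay rate $m/N^2$ of Tossounian and Vaidyanathan to the optimal order $m/N$. It also settles their question about entropy production at time zero: if $m<N$, the entropy production has no positive lower bound, even among states of a prescribed entropy. For Kac collisions and baths at different temperatures, we prove convergence in relative entropy to the non-equilibrium steady state at the same rate.
\end{abstract}
\maketitle

\section{Introduction}

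Kac's model \cite{Kac} describes a spatially homogeneous gas through random binary collisions. Its spectral gap is bounded below uniformly in the number $N$ of particles \cite{Jan,CCL}. For many particles the relative entropy is a better measure of the distance to equilibrium than the $L_2$ norm, because it is extensive. The best constant in the entropy production inequality of the isolated model, however, behaves essentially like $1/N$ \cite{Vil03,Einav}. In this paper we compute exactly how fast the entropy decays when a part of the system is put in contact with a heat bath.

Bonetto, Loss and Vaidyanathan \cite{BLV} showed that if every particle is thermostatted, then the entropy decays exponentially at a rate independent of $N$. Tossounian and Vaidyanathan \cite{TV} introduced the \emph{partially thermostatted} model
\begin{equation}\label{TVmodel}
\partial_t h=\frac{2\lambda}{N-1}\sum_{1\le i<j\le N}(Q_{ij}-1)h+\mu\sum_{i=1}^m(R_i-1)h ,\qquad 1\le m<N .
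\end{equation}
Here $\lambda,\mu>0$, and $h$ is the density of the velocities with respect to the standard Gaussian measure $\gamma$ on $\R^N$. The operator $Q_{ij}$ averages over all rotations of the $(v_i,v_j)$-plane, and $R_i$ replaces $v_i$ by an independent Gaussian. They proved that the spectral gap has order $m/N$, and that the entropy $\Ent(h)=\int h\log h\,d\gamma$ eventually decays at an exponential rate at least of order $m/N^2$. This leaves a factor $N$ between the two rates. Moreover, their entropy bound has derivative zero at $t=0$, and they left open whether entropy is produced at a definite rate at time zero. That is, does
\begin{equation}\label{MLSI}
\alpha\Ent(h_0)\le \cP(h_0):=-\frac{d}{dt}\Ent(h_t)\Big|_{t=0}
\end{equation}
hold for some $\alpha>0$ and all initial densities? In the language of Markov semigroups, \eqref{MLSI} is a modified logarithmic Sobolev inequality.

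Later work concentrated on a system coupled to a large finite reservoir. Bonetto, Geisinger, Loss and Ried \cite{BGLR} bounded the entropy of such a system by means of Nelson's hypercontractivity and the Brascamp--Lieb inequality. Bonetto, Han and Loss \cite{BHL} found a simpler route: they estimate the Gaussian Fisher information and integrate along the Ornstein--Uhlenbeck semigroup, which commutes with the dynamics. Hauger \cite{Hauger} treated higher dimensional velocities. In these works a collision is an orthogonal map chosen independently of the velocities. A general Maxwellian kernel is not of this form. For such kernels, Fisher information estimates go back to Villani \cite{Vil98}, and Bisi, Ca\~nizo and Lods \cite{BCL} used them to obtain an entropy production inequality for the linear Boltzmann equation.

Our upper bound follows the route of \cite{BHL} and uses the gradient formula of \cite{Vil98}. We keep track of the Fisher information of each particle separately, and show that the resulting vector is a subsolution of the linear equation satisfied by the mean kinetic energies. The matching lower bound comes from states in which one particle has, with small probability, a very large energy.

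Section 2 sets up the model on a general collision graph. The main theorem is proved in Section 3. To each model we attach a random walk on the set of particles. It follows a unit of energy, which changes its carrier at collisions and is killed when it passes to the bath. Let $\eta(t)$ be the probability that this walk is alive at time $t$, maximized over its starting point, and let $q_i$ be its killing rate at the particle $i$.

\begin{theorem}[cf. Theorems \ref{main} and \ref{production}]\label{intro1}
Consider a thermostatted system on any collision graph, with Kac collisions or with cutoff Maxwellian collisions. For all $t\ge0$ and $\delta>0$,
\[
\sup_{\Ent(h_0)\le\delta}\Ent(h_t)=\eta(t)\,\delta,\qquad
\inf_{\Ent(h)=\delta}\cP(h)=\Big(\min_i q_i\Big)\,\delta .
\]
\end{theorem}

In particular, one particle without a thermostat is enough to rule out every inequality $\cP\ge\Phi(\Ent)$ with $\Phi$ nonnegative and not identically zero. For the model \eqref{TVmodel} the function $\eta$ is explicit.

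\begin{theorem}[cf. Theorem \ref{TVthm}]\label{intro2}
Let $r_-<r_+$ be the roots of
\begin{equation}\label{roots}
r^2-\Big(\mu+\frac{\lambda N}{N-1}\Big)r+\frac{\lambda\mu m}{N-1}=0 .
\end{equation}
Every solution of \eqref{TVmodel} satisfies
\[
\Ent(h_t)\le\frac{r_+e^{-r_-t}-r_-e^{-r_+t}}{r_+-r_-}\,\Ent(h_0),
\qquad\text{where}\quad \frac{\lambda\mu}{\lambda+\mu}\,\frac mN\le r_-\le\mu\,\frac mN .
\]
The constant is optimal for each $t$, and \eqref{MLSI} fails for every $\alpha>0$.
\end{theorem}

When the baths have different temperatures, the steady state is in general neither Gaussian nor explicit. Convergence to non-equilibrium steady states of related models has been proved in Fourier-based and Wasserstein distances \cite{CLM,Evans}. In Section \ref{ness} we show, for Kac collisions on any graph, that the relative entropy per particle with respect to the steady state is again governed by $\eta(t)$. Section 4 contains the examples: the model \eqref{TVmodel}, a finite reservoir, and a chain heated at its ends. An approximation lemma is deferred to the appendix.

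\section{Preliminaries}

\subsection{Entropy and Fisher information}
We consider $N$ particles with velocities $v=(v_1,\dots,v_N)\in(\R^d)^N$. The letter $\gamma$ denotes the standard Gaussian measure in any dimension. A \emph{density} is a function $h\ge0$ with $\int h\,d\gamma=1$. We write $D(\cdot\|\cdot)$ for the relative entropy of two probability measures, so that $\Ent(h)=D(h\gamma\|\gamma)$. We shall use the joint convexity of $D$, the lower semicontinuity of $\Ent$ on $L_1(\gamma)$, and the variational inequality
\begin{equation}\label{DV}
\Ent(h)\ge\int\varphi h\,d\gamma-\log\int e^{\varphi}d\gamma ,
\end{equation}
valid for $\varphi\ge0$ with $e^\varphi\in L_1(\gamma)$.

Let $\cC$ be the set of $C^1$ densities which are bounded, are bounded away from zero, and have a bounded gradient. For $h\in\cC$ put
\[
I_i(h)=\int\frac{|\nabla_{v_i}h|^2}{h}\,d\gamma,\qquad I(h)=\sum_{i=1}^N I_i(h).
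\]
Each $I_i$ is convex, because $(x,y)\mapsto|x|^2/y$ is convex. The Ornstein--Uhlenbeck semigroup
\[
O_sh(v)=\int h\big(e^{-s}v+\sqrt{1-e^{-2s}}\,g\big)\,\gamma(dg)
\]
preserves $\cC$. The de Bruijn identity \cite[Chapter 5]{BGL} reads
\begin{equation}\label{deBruijn}
\Ent(h)=\int_0^\infty I(O_sh)\,ds,\qquad h\in\cC .
\end{equation}
For $B\subset\{1,\dots,N\}$, let $E_B$ be the conditional expectation which integrates out the velocities $v_j$, $j\notin B$, against $\gamma$. It commutes with $O_s$. By convexity,
\begin{equation}\label{marginal}
I_j(E_Bh)\le I_j(h)\quad (j\in B),\qquad I_j(E_Bh)=0\quad(j\notin B).
\end{equation}

\subsection{Collisions and thermostats}

\begin{defi}\label{collision}
A \emph{collision operator} is an operator $Qh(v,w)=\E\, h(v',w')$ of one of the following two kinds. In each case we attach to it an \emph{exchange parameter} $p\in[0,1]$.
\begin{enumerate}
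\item[i)] \emph{Kac collision} ($d=1$). The angle $\theta$ has any law which is invariant under $\theta\mapsto-\theta$, and
\[
v'=v\cos\theta+w\sin\theta,\qquad w'=-v\sin\theta+w\cos\theta,\qquad p=\E\sin^2\theta .
\]
\item[ii)] \emph{Maxwellian collision} ($d\ge2$). The angle $\theta$ has any law on $[0,\pi]$. Let $k=(v-w)/|v-w|$ and $\sigma=k\cos\theta+\xi\sin\theta$, where $\xi$ is uniform on the unit sphere of $k^\perp$ and independent of $\theta$. Then
\[
v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\sigma,\qquad p=\frac{1-\E\cos\theta}2 .
\]
\end{enumerate}
\end{defi}

In case ii) we use the orthonormal coordinates $z=(v+w)/\sqrt2$ and $u=(v-w)/\sqrt2$, in which $Qh(z,u)=\E\,h(z,|u|\sigma)$. If $k$ is uniform on the sphere, then the law of $(k,\sigma)$ is $O(d)$-invariant. Any two unit vectors are exchanged by a reflection, so this law is also symmetric in $k$ and $\sigma$.

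\begin{lemma}\label{basic}
A collision operator is a self-adjoint Markov operator on $L_2(\gamma)$. It commutes with $O_s$, and
\begin{equation}\label{energyQ}
Q|v|^2=(1-p)|v|^2+p|w|^2,\qquad Q|w|^2=(1-p)|w|^2+p|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
A Kac collision is a symmetric average of rotations, and $\E\sin\theta\cos\theta=0$. This gives all the claims in case i).

In case ii), self-adjointness follows from the symmetry of the law of $(k,\sigma)$. Decompose $L_2(\gamma)$ according to the degree of the spherical harmonics in $u/|u|$. By the Funk--Hecke formula, $Q$ is a scalar on each summand. The summands are the isotypic components for the action of $O(d)$ on the variable $u$, so $O_s$ preserves them. Hence $QO_s=O_sQ$. Finally,
\[
|v'|^2=\tfrac12(|z|^2+|u|^2)+|u|\,z\cdot\sigma,\qquad \E\sigma=(1-2p)k,\qquad z\cdot u=\tfrac12(|v|^2-|w|^2).
\]
Together with the conservation of energy, these identities give \eqref{energyQ}.
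\end{proof}

For each pair $i<j$ let $Q_{ij}$ be a collision operator acting on $(v_i,v_j)$, with exchange parameter $p_{ij}$. A \emph{thermostat} at $i$ is a collision with a fresh particle of the bath,
\[
R_ih(v)=\int (Q_{i0}h)(v,v_0)\,\gamma(dv_0).
\]
Here $Q_{i0}$ is a collision operator acting on $(v_i,v_0)$ with exchange parameter $p_i$, and $h$ is regarded as a function which does not depend on $v_0$. The thermostat in \eqref{TVmodel} is the Kac collision with $\theta=\pm\pi/2$, for which $p_i=1$. The thermostat of \cite{BLV} has a uniform angle, for which $p_i=1/2$.

Given finite rates $\lambda_{ij},\mu_i\ge0$, not all zero, we study the semigroup
\begin{equation}\label{generator}
P_t=e^{tL},\qquad L=\sum_{i<j}\lambda_{ij}(Q_{ij}-1)+\sum_i\mu_i(R_i-1).
\end{equation}
By Lemma \ref{basic}, $P_t$ is a symmetric Markov semigroup on $L_2(\gamma)$ which commutes with $O_s$. A density evolves as $h_t=P_th_0$. Let $\Lambda=\sum_{i<j}\lambda_{ij}+\sum_i\mu_i$ and $K=1+L/\Lambda$. Then $K$ is a convex combination of the $Q_{ij}$ and the $R_i$, and
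\begin{equation}\label{poisson}
P_t=e^{-\Lambda t}\sum_{n\ge0}\frac{(\Lambda t)^n}{n!}K^n .
\end{equation}

The \emph{entropy production} of a density is the convex functional
\[
\cP(h)=\frac\Lambda2\iint\big(h(v)-h(v')\big)\big(\log h(v)-\log h(v')\big)\,K(v,dv')\,\gamma(dv)\in[0,\infty].
\]
Suppose that $h\in L_2(\gamma)$ and $h\ge c>0$. The generator $L$ is bounded on $L_2(\gamma)$, and $x\log x$ has a bounded second derivative on $[c,\infty)$. Therefore $t\mapsto\Ent(P_th)$ is continuously differentiable, with
\begin{equation}\label{derivative}
\frac d{dt}\Ent(P_th)=-\cP(P_th).
\end{equation}

\subsection{The energy walk}
Put $c_{ij}=c_{ji}=\lambda_{ij}p_{ij}$ and $q_i=\mu_ip_i$. Define a symmetric $N\times N$ matrix $\sH$ by
\[
(\sH x)_i=\sum_{j\ne i}c_{ij}(x_i-x_j)+q_ix_i .
\]
The \emph{energy walk} jumps from $i$ to $j$ at rate $c_{ij}$ and is killed at $i$ at rate $q_i$. Its transition probabilities and survival probabilities are
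\[
w_t(i,j)=(e^{-t\sH})_{ij},\qquad u_i(t)=\sum_jw_t(i,j),\qquad \eta(t)=\max_iu_i(t).
\]
We also write $w_t(i,B)=\sum_{j\in B}w_t(i,j)$. The matrix $\sS=1-\sH/\Lambda$ has nonnegative entries, and $e^{-t\sH}$ is obtained from $\sS$ by the series \eqref{poisson}.

Let $\epsilon_i(v)=|v_i|^2-d$. By \eqref{energyQ} we have $L\epsilon_j=-\sum_i\sH_{ji}\epsilon_i$. Hence
\begin{equation}\label{energy}
P_t\epsilon_j=\sum_iw_t(i,j)\,\epsilon_i .
\end{equation}

\section{Fisher information and the energy walk}

\subsection{Propagation of Fisher information}
We first show that a collision redistributes Fisher information by the rule \eqref{energyQ}, up to a loss.

\begin{lemma}\label{onecollision}
The operators $Q_{ij}$ and $R_i$ preserve $\cC$ and do not increase $\sup|\nabla h|$. For $h\in\cC$,
\[
I_i(Q_{ij}h)\le(1-p_{ij})I_i(h)+p_{ij}I_j(h),\qquad I_i(R_ih)\le(1-p_i)I_i(h),
\]
and the first inequality also holds with the roles of $i$ and $j$ exchanged. If the particle $l$ does not take part in the collision, then $I_l$ does not increase.
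\end{lemma}

\begin{proof}
The gradient in a velocity which does not take part commutes with the operator, so the last claim follows from Jensen's inequality. We now suppress these velocities. Write $(v,w)$ for the colliding pair, and $I_v,I_w$ for the two informations.

For a Kac collision,
\[
\partial_vQh(v,w)=\E\big[(\cos\theta\,\partial_vh-\sin\theta\,\partial_wh)(v',w')\big].
\]
By Jensen's inequality, the rotation invariance of $\gamma$, and $\E\sin\theta\cos\theta=0$,
\[
I_v(Qh)\le\E\int\frac{(\cos\theta\,\partial_vh-\sin\theta\,\partial_wh)^2}{h}\,d\gamma=(1-p)I_v(h)+pI_w(h).
\]
The bound for $I_w$ is obtained in the same way, and the regularity claims are clear.

For a Maxwellian collision we have $\nabla_zQh=Q\nabla_zh$. The gradient in $u$ is given by Villani's formula \cite{Vil98}: for $u=rk$ with $r>0$ and $|k|=1$,
\begin{equation}\label{villani}
\nabla_uQh(z,rk)=\E\big[M\,\nabla_uh(z,r\sigma)\big],\qquad M=(k\cdot\sigma)\,1+k\sigma^T-\sigma k^T .
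\end{equation}
We include the short verification. Write $G=\nabla_uh(z,r\sigma)$. Differentiation in $r$ gives $k\cdot\nabla_uQh=\E[\sigma\cdot G]=\E[k\cdot MG]$. For $e\perp k$, let $J=ek^T-ke^T$, so that $Jk=e$. We have $Qh(z,re^{\tau J}k)=\E\,h(z,re^{\tau J}\sigma)$. Differentiation at $\tau=0$ gives
\[
e\cdot\nabla_uQh=\E[J\sigma\cdot G]=\E\big[(k\cdot\sigma)(e\cdot G)-(e\cdot\sigma)(k\cdot G)\big]=\E[e\cdot MG].
\]
This proves \eqref{villani}.

The matrix $k\sigma^T-\sigma k^T$ is antisymmetric with norm $\sin\theta$, and $k\cdot\sigma=\cos\theta$. Hence $\|M\|\le1$. When $k$ is uniform, the symmetry of the law of $(k,\sigma)$ gives $\E[k\,|\,\sigma]=(1-2p)\sigma$. Consequently
\begin{equation}\label{meanM}
\E[M\,|\,k]=\E[M\,|\,\sigma]=(1-2p)\,1 .
\end{equation}
In particular, \eqref{villani} extends continuously to $u=0$ with the value $(1-2p)\nabla_uh(z,0)$. Thus $Qh\in\cC$ and $\sup|\nabla Qh|\le\sup|\nabla h|$.

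Now $\nabla_v=(\nabla_z+\nabla_u)/\sqrt2$ and $\nabla_w=(\nabla_z-\nabla_u)/\sqrt2$. Let $(z,rk)$ have law $\gamma$. In the next display $h$ and its derivatives are evaluated at $(z,r\sigma)$, which also has law $\gamma$. We use in turn Jensen's inequality, the bound $\|M\|\le 1$, and \eqref{meanM} together with the independence of $(k,\sigma)$ from $(z,r)$:
\begin{align*}
I_v(Qh)&\le\E\,\frac{|\nabla_zh+M\nabla_uh|^2}{2h}
\le\E\,\frac{|\nabla_zh|^2+|\nabla_uh|^2}{2h}+\E\,\frac{\nabla_zh\cdot M\nabla_uh}{h}\\
&=\frac{I_v(h)+I_w(h)}2+(1-2p)\,\frac{I_v(h)-I_w(h)}2=(1-p)I_v(h)+pI_w(h).
\end{align*}
Changing the sign in front of $M$ gives the bound for $I_w$.

For the thermostat, apply what has been proved to $Q_{i0}$. The function $h$ has no information in the variable $v_0$, and integrating out $v_0$ does not increase any $I_l$ by \eqref{marginal}.
\end{proof}

\begin{prop}\label{fisher}
For $h\in\cC$ and $t\ge0$ we have $P_th\in\cC$ and
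\[
I_j(P_th)\le\sum_iw_t(i,j)\,I_i(h),\qquad 1\le j\le N .
\]
\end{prop}

\begin{proof}
Lemma \ref{onecollision} and convexity give $I_j(Kh)\le\sum_i\sS_{ji}I_i(h)$. The entries of $\sS$ are nonnegative, so we may iterate and obtain $I_j(K^nh)\le\sum_i(\sS^n)_{ji}I_i(h)$. The series \eqref{poisson} applied to $h$ converges uniformly, and so does the series of gradients. One more use of convexity finishes the proof.
\end{proof}

\subsection{The entropy contraction coefficient}
We allow the initial perturbation to be carried by a set $A$ of particles, and we observe a set $B$ of particles. Theorem \ref{intro1} is the case in which both sets consist of all the particles.

\begin{theorem}\label{main}
Let $A,B\subset\{1,\dots,N\}$ be nonempty, and put $\eta_{A,B}(t)=\max_{i\in A}w_t(i,B)$. Every density $h$ of finite entropy which depends only on $(v_i)_{i\in A}$ satisfies
\begin{equation}\label{upper}
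\Ent(E_BP_th)\le\eta_{A,B}(t)\,\Ent(h),\qquad t\ge0 .
\end{equation}
For every $\delta>0$, the supremum of the left side over such densities with $\Ent(h)\le\delta$ equals $\eta_{A,B}(t)\,\delta$.
\end{theorem}

The states which show optimality will be needed again, so we treat them first. Let $v_i^1$ denote the first coordinate of $v_i$.

\begin{lemma}\label{extremal}
Fix a particle $i$ and $\delta>0$. For $a^2>2\delta$ let
\[
h^{(a)}=1-\varepsilon+\varepsilon\exp\big(av_i^1-a^2/2\big),\qquad \varepsilon=2\delta/a^2 .
\]
Then $\Ent(h^{(a)})\le\delta$. For every $B$ and every $t\ge0$,
\[
\liminf_{a\to\infty}\Ent(E_BP_th^{(a)})\ge w_t(i,B)\,\delta .
\]
\end{lemma}

\begin{proof}
The density $g=\exp(av_i^1-a^2/2)$ describes a translate of $\gamma$, and $\Ent(g)=a^2/2$. Convexity gives $\Ent(h^{(a)})\le\delta$.

Write $|v_B|^2=\sum_{j\in B}|v_j|^2$. By \eqref{energy},
\[
\int|v_B|^2\,P_tg\,d\gamma=d|B|+a^2w_t(i,B).
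\]
Fix $0<s<1$ and $\rho>0$, and let $\varphi=\frac s2(|v_B|^2-\rho)_+$. This function is nonnegative and depends only on the particles in $B$. Therefore
\[
\int\varphi\,E_BP_th^{(a)}\,d\gamma\ge\varepsilon\int\varphi\,P_tg\,d\gamma\ge\frac{s\delta}{a^2}\big(a^2w_t(i,B)-\rho\big).
\]
By \eqref{DV}, the limit inferior in the statement is at least $s\delta\,w_t(i,B)-\log\int e^\varphi d\gamma$. Since $s<1$, dominated convergence shows that $\int e^\varphi d\gamma\to1$ as $\rho\to\infty$. Finally let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{approx} and lower semicontinuity, it is enough to prove \eqref{upper} for $h\in\cC$. The function $O_sh$ depends only on the particles in $A$. Hence \eqref{marginal} and Proposition \ref{fisher} give
\[
I(E_BP_tO_sh)\le\sum_{j\in B}I_j(P_tO_sh)\le\sum_{i\in A}w_t(i,B)\,I_i(O_sh)\le\eta_{A,B}(t)\,I(O_sh).
\]
We have $E_BP_tO_s=O_sE_BP_t$. Integration over $s$ and \eqref{deBruijn} yield \eqref{upper}. For the last assertion, apply Lemma \ref{extremal} to a particle $i\in A$ which maximizes $w_t(i,B)$.
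\end{proof}

\begin{rem}
The states $h^{(a)}$ have bounded energy: $\int|v|^2h^{(a)}d\gamma=Nd+2\delta$. The proof of Lemma \ref{extremal} is unchanged if $h^{(a)}$ is averaged over several particles $i$ with the same value of $w_t(i,B)$. In \eqref{TVmodel}, the constant therefore stays optimal for states which are symmetric within the thermostatted group and within the remaining group.
\end{rem}

\subsection{Entropy production}

\begin{theorem}\label{production}
Let $\alpha=\min_iq_i$. For every $\delta>0$,
\[
\inf\{\cP(h)\ :\ h\text{ is a density and }\Ent(h)=\delta\}=\alpha\delta .
\]
In particular, $\alpha$ is the optimal constant in \eqref{MLSI}, whatever the rates of the collisions between particles.
\end{theorem}

\begin{proof}
The energy walk is killed at rate at least $\alpha$, so $\eta(t)\le e^{-\alpha t}$. Let $h$ be bounded and bounded away from zero. Differentiating \eqref{upper} at $t=0$ with the help of \eqref{derivative}, we get $\cP(h)\ge\alpha\Ent(h)$. For a general density of finite entropy, let $g_n=\min(\max(h,1/n),n)$ and $m_n=\int g_n\,d\gamma$. Truncation decreases the integrand of $\cP$, so $\cP(g_n/m_n)\le\cP(h)/m_n$. Also $m_n\to1$ and $\Ent(g_n/m_n)\to\Ent(h)$ by dominated convergence. This proves the lower bound.

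For the upper bound choose $i$ with $q_i=\alpha$. Then $u_i(t)=1-\alpha t+O(t^2)$. Fix $\delta'>\delta$, and take $t>0$ so small that $\delta'u_i(t)-t^2>\delta$. Lemma \ref{extremal} with $\delta'$ in place of $\delta$ provides a density $h\in L_2(\gamma)$, bounded away from zero, such that
\[
\Ent(h)\le\delta',\qquad \Ent(P_th)\ge\delta'u_i(t)-t^2>\delta .
\]
By \eqref{derivative} and the mean value theorem, there is $s\in(0,t)$ for which $g=P_sh$ satisfies
\[
\cP(g)\le\delta'\,\frac{1-u_i(t)}t+t,\qquad \Ent(g)\ge\Ent(P_th)>\delta .
\]
Choose $\tau\in(0,1)$ with $\Ent(1-\tau+\tau g)=\delta$. Since $\cP$ is convex and $\cP(1)=0$, we have $\cP(1-\tau+\tau g)\le\cP(g)$. Let $t\to0$ and then $\delta'\to\delta$.
\end{proof}

We say that the system is \emph{connected to the bath} if every particle is joined, along edges with $c_{ij}>0$, to a particle with $q_j>0$. In this case $\eta(t)<1$ for all $t>0$, and $\eta$ decays exponentially.

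Brannan, Gao and Junge \cite[Section 3]{BGJ} showed that contraction of the entropy at one fixed time gives \eqref{MLSI}, provided the entropy production satisfies a bound $\cP(P_th)\le e^{ct}\cP(h)$. They derive such a bound from a lower bound, of either sign, on the entropic Ricci curvature. Their argument shows that no such bound holds here.

\begin{cor}\label{nomonotone}
Suppose that the system is connected to the bath and that $q_i=0$ for some $i$. Then there are no $t_0>0$ and $C<\infty$ such that $\cP(P_th)\le C\,\cP(h)$ for all $t\le t_0$ and all densities $h$.
\end{cor}

\begin{proof}
Otherwise \eqref{upper} and \eqref{derivative} would give
\[
(1-\eta(t_0))\Ent(h)\le\int_0^{t_0}\cP(P_th)\,dt\le Ct_0\,\cP(h)
\]
for all densities $h\in L_2(\gamma)$ bounded away from zero. The densities constructed in the proof of Theorem \ref{production} are of this kind, and they violate this inequality.
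\end{proof}

\begin{rem}
We have $1-u_i(t)=\int_0^t\sum_jw_s(i,j)q_j\,ds$. As $s\to0$, the probability $w_s(i,j)$ has order $s^{\operatorname{dist}(i,j)}$, where the distance is taken in the graph with edges $\{c_{ij}>0\}$. Consider a system connected to the bath, and let $\ell$ be the largest distance from a particle to the set $\{q_j>0\}$. The fraction of the entropy which is guaranteed to be lost by a small time $t$ is then of exact order $t^{\ell+1}$.
\end{rem}

\subsection{Baths at different temperatures}\label{ness}
In this subsection $d=1$ and all collisions are Kac collisions. Fix $0<T_-\le T_+$ and put $\kappa=T_+/T_-$. The thermostat at $i$ now acts by
\[
v_i\ \longmapsto\ v_i\cos\theta+\sqrt T\,g\sin\theta .
\]
Here $g$ is a standard Gaussian, $T$ has an arbitrary law on $[T_-,T_+]$ which may depend on $i$, and $\theta,T,g$ are independent. The energy walk is defined as before. We write $f_t$ for the law of the velocities at time $t$, and $\gamma_\Sigma$ for the centered Gaussian measure with covariance $\Sigma$. For a scalar $T$, the measure $\gamma_T$ has covariance $T\cdot 1$.

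\begin{theorem}\label{steady}
Suppose that the system is connected to the bath. Then there is a unique stationary law $f_\infty$, and for every initial law $f_0$,
\begin{equation}\label{steadybound}
D(f_t\|f_\infty)\le\kappa\,\eta(t)\Big(D(f_0\|\gamma_{T_-})+\frac N2\log\kappa\Big).
\end{equation}
For each $t$, the factor $\kappa\,\eta(t)$ cannot be replaced by a number smaller than $\eta(t)/\kappa$.
\end{theorem}

We shall write $f_\infty$ as a mixture of Gaussians and compare $f_t$ with each component along a common sequence of collisions. Representations of steady states as mixtures are familiar for conservative stochastic dynamics; see \cite{BKLL,DFG}. The comparison rests on the following entropic form of the geometric Brascamp--Lieb inequality, compare \cite{CC,BGLR,BHL}. We include its proof. For a matrix $Y$ with $\|Y\|\le1$, let $G_Y$ be the Markov kernel $x\mapsto Yx+(1-YY^T)^{1/2}g$, where $g$ has law $\gamma$.

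\begin{lemma}\label{BL}
Let $Y$ be a random $N\times N$ matrix with $\|Y\|\le1$. If $D(\nu\|\gamma)<\infty$, then
\[
\E\,D(\nu G_Y\|\gamma)\le\|\E\,Y^TY\|\;D(\nu\|\gamma).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, lower semicontinuity and Fatou's lemma, we may assume that $\nu=h\gamma$ with $h\in\cC$. The density of $\nu G_Y$ is
\[
h_Y(y)=\int h\big(Y^Ty+(1-Y^TY)^{1/2}g\big)\,\gamma(dg).
\]
Differentiation and Jensen's inequality give $I(h_Y)\le\int|Y\nabla h|^2h^{-1}d\gamma$. Hence $\E\,I(h_Y)\le\|\E\,Y^TY\|\,I(h)$. Moreover $O_s(h_Y)=h_{e^{-s}Y}=(O_sh)_Y$. Apply the last inequality to $O_sh$ and use \eqref{deBruijn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steady}]
Events occur at rate $\Lambda$. Each of them has the form $v\mapsto Uv+\sqrt T\,g\,b$, where $g$ is a fresh standard Gaussian and the triples $(U,b,T)$ are independent and identically distributed. For a collision, $U$ is a rotation and $b=0$. For the thermostat at $i$, we have $U=1-(1-\cos\theta)e_ie_i^T$ and $b=e_i\sin\theta$. In both cases $UU^T+bb^T=1$.

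Let $\omega$ be the sequence of triples up to time $t$. Given $\omega$, the evolution is a kernel
\[
K_\omega:\ v\longmapsto Wv+C^{1/2}g,\qquad g\sim\gamma,
\]
where $W=U_n\cdots U_1$ and $C\ge0$ depend only on $\omega$. The symmetry of the angles gives $\E[U^T\diag(x)U]=\diag(\sS x)$ for $x\in\R^N$. Iterating this identity and averaging over the Poisson number $n$, we get
\begin{equation}\label{WW}
\E\,W^TW=\diag\big(u_1(t),\dots,u_N(t)\big)\le\eta(t)\,1 .
\end{equation}

One event maps $\gamma_\Sigma$ to $\gamma_{\Sigma'}$, with $\Sigma'=U\Sigma U^T+Tbb^T$. This defines a Feller chain on the compact set $\{T_-\le\Sigma\le T_+\}$. It has an invariant law $\pi$, and
\[
f_\infty=\int\gamma_\Sigma\,\pi(d\Sigma)
\]
is stationary. Two copies of the process started at $v$ and $\tilde v$ and driven by the same randomness differ by $W(v-\tilde v)$. By \eqref{WW} this tends to zero in probability as $t\to\infty$. Hence the stationary law is unique.

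We have $f_t=\E_\omega[f_0K_\omega]$ and $f_\infty=\int\E_\omega[\gamma_\Sigma K_\omega]\,\pi(d\Sigma)$. By joint convexity,
\begin{equation}\label{convex}
D(f_t\|f_\infty)\le\int\E_\omega\,D(f_0K_\omega\|\gamma_\Sigma K_\omega)\,\pi(d\Sigma).
\end{equation}
Fix $\Sigma$. Then $\gamma_\Sigma K_\omega=\gamma_{\Sigma_t}$, where $\Sigma_t=W\Sigma W^T+C\ge T_-$. Multiply the input of $K_\omega$ by $\Sigma^{-1/2}$ and its output by $\Sigma_t^{-1/2}$. In these coordinates $K_\omega$ becomes $G_Y$ with $Y=\Sigma_t^{-1/2}W\Sigma^{1/2}$, because $1-YY^T=\Sigma_t^{-1/2}C\Sigma_t^{-1/2}$. The change of the input does not depend on $\omega$. By \eqref{WW},
\[
\E_\omega\,Y^TY\le T_-^{-1}\,\Sigma^{1/2}\big(\E\,W^TW\big)\Sigma^{1/2}\le\kappa\,\eta(t)\,1 .
\]
Since $T_-\le\Sigma\le T_+$, the Gaussian densities satisfy
\begin{equation}\label{sandwich}
\kappa^{-N/2}\gamma_{T_-}\le\gamma_\Sigma\le\kappa^{N/2}\gamma_{T_+}.
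\end{equation}
We may assume that $D(f_0\|\gamma_{T_-})<\infty$. Lemma \ref{BL} and the first inequality in \eqref{sandwich} give
\[
\E_\omega\,D(f_0K_\omega\|\gamma_\Sigma K_\omega)\le\kappa\,\eta(t)\,D(f_0\|\gamma_\Sigma)\le\kappa\,\eta(t)\Big(D(f_0\|\gamma_{T_-})+\frac N2\log\kappa\Big).
\]
Together with \eqref{convex}, this proves \eqref{steadybound}.

For the last assertion choose $i$ with $u_i(t)=\eta(t)$, and let $f_0$ be the translate of $\gamma_{T_-}$ by $ae_i$. Then $D(f_0\|\gamma_{T_-})=a^2/(2T_-)$. By \eqref{WW}, $\int|v|^2df_t=a^2\eta(t)+O(1)$ as $a\to\infty$. Put $x=\int|v|^2df_t/(NT_+)$. Isotropic Gaussians maximize the differential entropy at a given second moment. Hence the second inequality in \eqref{sandwich} gives
\[
D(f_t\|f_\infty)\ge D(f_t\|\gamma_{T_+})-\frac N2\log\kappa\ge\frac N2\big(x-1-\log(\kappa x)\big)=\frac{a^2\eta(t)}{2T_+}-O(\log a).
\]
Let $a\to\infty$.
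\end{proof}

\begin{rem}
For $\kappa=1$ the estimate \eqref{steadybound} is the sharp bound \eqref{upper} for the whole system. For $\kappa>1$ it controls the entropy per particle uniformly in $N$, but it is not a contraction estimate. We do not prove that the bracket in \eqref{steadybound} can be replaced by $C(\kappa)\,D(f_0\|f_\infty)$.
\end{rem}

\section{Examples}

\subsection{The partially thermostatted Kac model}

\begin{theorem}\label{TVthm}
For the model \eqref{TVmodel}, with $r_\pm$ as in \eqref{roots},
\[
\sup_{0<\Ent(h)<\infty}\frac{\Ent(P_th)}{\Ent(h)}=\frac{r_+e^{-r_-t}-r_-e^{-r_+t}}{r_+-r_-}.
\]
This number lies between $e^{-r_-t}$ and $(1+r_-t)e^{-r_-t}$, and
\[
\frac{\lambda\mu}{\lambda+\mu}\,\frac mN\le r_-\le\mu\,\frac mN .
\]
For every $\delta>0$, the infimum of $\cP(h)$ over densities with $\Ent(h)=\delta$ is zero.
\end{theorem}

\begin{proof}
Here $c_{ij}=\lambda/(N-1)$. The killing rate is $\mu$ for $i\le m$ and zero for $i>m$. Put $a=\lambda m/(N-1)$ and $b=\lambda(N-m)/(N-1)$. By symmetry $u_i(t)$ takes a common value $x(t)$ for $i>m$ and a common value $y(t)$ for $i\le m$. These satisfy
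\[
x'=-a(x-y),\qquad y'=b(x-y)-\mu y,\qquad x(0)=y(0)=1 .
\]
From $(x-y)'=-(a+b)(x-y)+\mu y$ we get $x\ge y$, and so $\eta=x$. The decay rates of the system are the roots of $r^2-(a+b+\mu)r+a\mu$, which is \eqref{roots}. They are positive and distinct, since $a,b,\mu>0$. The initial values $x(0)=1$ and $x'(0)=0$ determine $x$, and Theorem \ref{main} gives the formula.

We can write
\[
x(t)=e^{-r_-t}\Big(1+r_-\,\frac{1-e^{-(r_+-r_-)t}}{r_+-r_-}\Big),
\]
which gives the two bounds on $x$. Next,
\[
r_-=\frac{a\mu}{r_+}\ge\frac{a\mu}{a+b+\mu}=\frac{\lambda\mu m}{\lambda N+\mu(N-1)}\ge\frac{\lambda\mu}{\lambda+\mu}\,\frac mN .
\]
By Jensen's inequality for the spectral measure of $\sH$,
\[
\eta(t)\ge\frac1N\langle\one,e^{-t\sH}\one\rangle\ge\exp\Big(-\frac tN\langle\one,\sH\one\rangle\Big)=e^{-\mu mt/N}.
\]
Letting $t\to\infty$ gives $r_-\le\mu m/N$. The last assertion is Theorem \ref{production}, because $q_N=0$.
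\end{proof}

The calculation depends only on the numbers $c_{ij}$ and $q_i$. It therefore applies to three-dimensional Maxwellian molecules. If all collisions have exchange parameter $p>0$ and all thermostats have exchange parameter $p'>0$, one replaces $\lambda$ by $2p\lambda$ and $\mu$ by $p'\mu$.

\subsection{Full thermostats and finite reservoirs}

\begin{exam}[All particles thermostatted]
If $q_i=q$ for all $i$, then $\eta(t)=e^{-qt}$ for any collision graph. Thermostats of rate $\mu$ with a uniform angle give the factor $e^{-\mu t/2}$ of \cite{BLV}. A single Maxwellian particle gives the entropy production inequality of \cite{BCL} for Maxwellian kernels.
\end{exam}

\begin{exam}[Finite reservoir]
Let a system $A$ of $n$ particles interact with a reservoir of $n'$ particles which is initially in equilibrium. There are no thermostats. Each pair formed by a system particle and a reservoir particle collides at rate $\mu/n'$, with exchange parameter $p$. The collisions inside the two groups are arbitrary. The energy walk leaves $A$ at rate $\mu p$ and returns at rate $\mu pn/n'$. Theorem \ref{main} with $B=A$ gives
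\[
\Ent(E_AP_th)\le\Big(\frac n{n+n'}+\frac{n'}{n+n'}\,e^{-\mu p\,(n+n')t/n'}\Big)\Ent(h).
\]
For Kac collisions this is the estimate of \cite{BGLR}. By Theorem \ref{main}, it holds for every cutoff Maxwellian kernel, and it is optimal for all $n$, $n'$ and $t$.
\end{exam}

\subsection{A chain between two baths}

\begin{exam}
Place $N\ge2$ particles on a line. Neighbors perform Kac collisions with a uniform angle at rate $2$. At rate $1$, the velocity $v_1$ is replaced by a Gaussian of variance $T_-$. At rate $1$, the velocity $v_N$ is replaced by a Gaussian of variance $T_+$. This is a velocity version of the heat conduction model of Kipnis, Marchioro and Presutti \cite{KMP}.

The matrix $\sH$ is the Dirichlet Laplacian of the path. The mean lifetime of the energy walk started at $i$ is $i(N+1-i)/2\le(N+1)^2/8$. By Markov's inequality, $\eta(t_0)\le1/e$ for $t_0=e(N+1)^2/8$. The function $\eta$ is submultiplicative and decreasing, so $\eta(t)\le e^{1-t/t_0}$. Theorem \ref{steady} gives
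\[
D(f_t\|f_\infty)\le\kappa\exp\Big(1-\frac{8t}{e(N+1)^2}\Big)\Big(D(f_0\|\gamma_{T_-})+\frac N2\log\kappa\Big).
\]
For any fixed pair of temperatures and initial entropy $O(N)$, the entropy per particle relative to the steady state thus decays on the diffusive time scale $N^2$. The total relative entropy is small after a time $O(N^2\log N)$.
\end{exam}

\appendix
\section{Approximation of densities}

\begin{lemma}\label{approx}
Let $h$ be a density of finite entropy. There are densities $h_n\in\cC$ such that $h_n\to h$ in $L_1(\gamma)$ and $\Ent(h_n)\to\Ent(h)$. If $h$ depends only on the particles in a set $A$, then so do the $h_n$.
\end{lemma}

\begin{proof}
Let $g_n=\min(\max(h,1/n),n)$ and $\tilde g_n=g_n/\int g_n\,d\gamma$. We have $g_n\le1+h$ and $|g_n\log g_n|\le1+h\log_+h$. Dominated convergence gives $\tilde g_n\to h$ in $L_1(\gamma)$ and $\Ent(\tilde g_n)\to\Ent(h)$.

Put $h_n=O_{1/n}\tilde g_n$. This is a rescaled Gaussian convolution of a function which is bounded above and away from zero, so $h_n\in\cC$. It depends only on the variables on which $h$ depends. The semigroup $O_s$ is contractive and strongly continuous on $L_1(\gamma)$, so $h_n\to h$. Jensen's inequality gives $\Ent(h_n)\le\Ent(\tilde g_n)$, and lower semicontinuity gives $\liminf_n\Ent(h_n)\ge\Ent(h)$.
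\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BKLL} C.~Bernardin, V.~Kannan, J.~L.~Lebowitz and J.~Lukkarinen, Harmonic systems with bulk noises, \emph{J. Stat. Phys.} 146 (2012).

\bibitem{BCL} M.~Bisi, J.~A.~Ca\~nizo and B.~Lods, Entropy dissipation estimates for the linear Boltzmann operator, \emph{J. Funct. Anal.} 269 (2015).

\bibitem{BGLR} F.~Bonetto, A.~Geisinger, M.~Loss and T.~Ried, Entropy decay for the Kac evolution, \emph{Comm. Math. Phys.} 363 (2018).

\bibitem{BHL} F.~Bonetto, R.~Han and M.~Loss, Decay of information for the Kac evolution, \emph{Ann. Henri Poincar\'e} 22 (2021).

\bibitem{BLV} F.~Bonetto, M.~Loss and R.~Vaidyanathan, The Kac model coupled to a thermostat, \emph{J. Stat. Phys.} 156 (2014).

\bibitem{BGJ} M.~Brannan, L.~Gao and M.~Junge, Complete logarithmic Sobolev inequalities via Ricci curvature bounded below, \emph{Adv. Math.} 394 (2022).

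\bibitem{CCL} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, \emph{Acta Math.} 191 (2003).

\bibitem{CC} E.~A.~Carlen and D.~Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009).

\bibitem{CLM} E.~A.~Carlen, J.~L.~Lebowitz and C.~Mouhot, Exponential approach to, and properties of, a non-equilibrium steady state in a dilute gas, \emph{Braz. J. Probab. Stat.} 29 (2015).

\bibitem{DFG} A.~De Masi, P.~A.~Ferrari and D.~Gabrielli, Hidden temperature in the KMP model, \emph{J. Stat. Phys.} 191 (2024).

\bibitem{Einav} A.~Einav, On Villani's conjecture concerning entropy production for the Kac master equation, \emph{Kinet. Relat. Models} 4 (2011).

\bibitem{Evans} J.~Evans, Non-equilibrium steady states in Kac's model coupled to a thermostat, \emph{J. Stat. Phys.} 164 (2016).

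\bibitem{Hauger} L.~Hauger, Decay of entropy and information in multidimensional Kac models, \emph{J. Math. Phys.} (2023).

\bibitem{Jan} E.~Janvresse, Spectral gap for Kac's model of Boltzmann equation, \emph{Ann. Probab.} 29 (2001).

\bibitem{Kac} M.~Kac, Foundations of kinetic theory, in \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, vol.~III, 1956.

\bibitem{KMP} C.~Kipnis, C.~Marchioro and E.~Presutti, Heat flow in an exactly solvable model, \emph{J. Stat. Phys.} 27 (1982).

\bibitem{TV} H.~Tossounian and R.~Vaidyanathan, Partially thermostated Kac model, \emph{J. Math. Phys.} 56 (2015).

\bibitem{Vil98} C.~Villani, Fisher information estimates for Boltzmann's collision operator, \emph{J. Math. Pures Appl.} 77 (1998).

\bibitem{Vil03} C.~Villani, Cercignani's conjecture is sometimes true and always almost true, \emph{Comm. Math. Phys.} 234 (2003).

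\end{thebibliography}

\end{document}
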